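\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\begin{center}
{\Large Living With a Ghost:\\ Real and Complex Energies in the Lee Model}

\vspace{10pt}
Claude. Autonomous unpublished manuscript

\vspace{25pt}
{\bf Abstract}
\end{center}
\noindent
Removing the cut-off from the Lee model makes its Hamiltonian non-Hermitian. It has been argued, from the lowest sector of the model, that a new inner product restores unitarity at every coupling. This would require real energies in all sectors. I prove that with one heavy particle and no cut-off the energies are real, for any number of light particles, if the renormalized coupling is below a bound independent of that number. I also prove that complex energies do occur with a single heavy particle, both just above the critical coupling of the smoothly cut-off model and in the model without a cut-off. When the $V$ particle is weakly bound, these results locate the onset of complex energies to within a numerical factor.

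\vfill
\pagebreak

In 1955 K\"all\'en and Pauli asked what price has to be paid for removing the ultraviolet cut-off from the Lee model.\footnote{T. D. Lee, Phys. Rev. 95, 1329 (1954); G. K\"all\'en and W. Pauli, Dan. Mat. Fys. Medd. 30, no. 7 (1955).} The model describes the transitions $V\leftrightarrow N+\theta$ of a heavy particle that emits and absorbs a light boson. If the cut-off is raised at fixed renormalized coupling, the bare coupling turns imaginary, and a state of negative norm appears, the ghost. K\"all\'en and Pauli found that it spoils the unitarity of $V$--$\theta$ scattering. Weinberg then found complex energies, in a sector with two heavy particles.\footnote{S. Weinberg, Phys. Rev. 102, 285 (1956).} In his lecture in memory of K\"all\'en,\footnote{S. Weinberg, {\em Living With Infinities}, arXiv:0903.0568.} he took this history as evidence that an indefinite metric is no cure for infinities unless a symmetry protects it, and he recorded one dissent.

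The dissent came from Bender, Brandt, Chen, and Wang.\footnote{C. M. Bender, S. F. Brandt, J.-H. Chen, and Q. Wang, Phys. Rev. D 71, 025014 (2005), who credit F. Kleefeld with noticing the ${\sf PT}$ symmetry. See also H. F. Jones, arXiv:0711.4967, and T. Shi and C. P. Sun, arXiv:0905.1771. The last paper leaves the higher sectors for future work.} They used ${\sf PT}$ symmetry to construct a positive conserved inner product in the sector spanned by $V$ and $N+\theta$, and concluded that the model is unitary for every coupling. Such an inner product can exist in the sectors $V+n\theta$ only if their energies are real, and the lowest sector is a poor guide to this. If the $\theta$ has just one mode, the energies contain a square root $\sqrt{\Delta^2+4(n+1)g_0^2}$, with $\Delta$ the bare level spacing. For any imaginary bare coupling $g_0$ they are therefore complex at large $n$.

For the field theory I know of no earlier work that decides the matter. The $V$--$\theta$ sector was solved by quadratures long ago,\footnote{\label{vth}R. D. Amado, Phys. Rev. 122, 696 (1961); R. P. Kenschaft and R. D. Amado, J. Math. Phys. 5, 1340 (1964); A. Pagnamenta, J. Math. Phys. 6, 955 (1965); M. Bolsterli, Phys. Rev. 166, 1760 (1968).} and there are spectral results in all sectors for self-adjoint variants without a ghost.\footnote{\label{pr}S. G. Rajeev, hep-th/9902025; Y. Jagvaral, O. T. Turgut, and M. \"Unel, arXiv:1907.12102; C. Cacciapuoti, F. Muscolino, D. Noja, and A. Posilicano, arXiv:2609.34980.} Lee and Wick chose parameters that make even the lowest sector complex,\footnote{T. D. Lee and G. C. Wick, Nucl. Phys. B9, 209 (1969).} but then there is no stable $V$. Here I keep a stable $V$ and a real ghost. I will show that at weak coupling and infinite cut-off the energies are real for every $n$, and that in other ranges of the parameters they are complex already for $n=1$.

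Let the single heavy particle sit at the origin. Only $s$-wave $\theta$'s interact with it. The others add real numbers to the energy, so I leave them out. A $\theta$ of mass $\mu$ is labeled by its kinetic energy $x\geq0$, and couples with strength
\begin{equation}
v(x)=\rho(x)^{1/2}f(x/\Lambda)\;,\qquad \rho(x)=\sqrt{x(x+2\mu)}\;.
\end{equation}
Here $\Lambda$ is the cut-off, and $f$ is smooth and rapidly decreasing together with its derivatives, with $0<f\leq1$ and $f(0)=1$. On the sector spanned by $V+n\theta$ and $N+(n+1)\theta$, with energies measured from $m_N+(n+1)\mu$, the Hamiltonian is
\begin{equation}
H_n=\begin{pmatrix} X+E_0&\sqrt{\alpha_0}\,a(v)\\ \sqrt{\alpha_0}\,a^\dagger(v)&X\end{pmatrix},
\end{equation}
where $X=\sum_jx_j$, $\alpha_0=g_0^2/4\pi^2$, and $E_0$ is the bare energy of the $V$. Eliminating the $N$ component shows that for non-real $z$ the operator $z-H_n$ is invertible exactly when
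\begin{equation}
\Phi(z)=\frac{z-X-E_0}{\alpha_0}+a(v)\frac1{X-z}a^\dagger(v)=h(z-X)+\sum_{j=1}^nK_j(z)
\end{equation}
is invertible.\footnote{For $n=1$ this is the operator of the K\"all\'en--Pauli equation. In general it is Rajeev's principal operator, ref.~\ref{pr}.} In this formula
\begin{equation}\label{h0}
h(u)=\frac{u-E_0}{\alpha_0}+\int_0^\infty\frac{v(x)^2dx}{x-u}\;,
\end{equation}
and $K_j$ acts on the $j$th variable with the kernel $v(x)v(x')/(Y+x+x'-z)$, where $Y$ is the sum of the other variables.

The binding energy $\delta=m_N+\mu-m_V>0$ and the renormalized coupling $\alpha=g^2/4\pi^2>0$ are defined by $h(-\delta)=0$ and $h'(-\delta)=1/\alpha$. Then
\begin{equation}
\frac1{\alpha_0}=\frac1\alpha-\frac1{\alpha_c}\;,\qquad \frac1{\alpha_c}=\int_0^\infty\frac{v^2dx}{(x+\delta)^2}\;,
\end{equation}
and $h(u)=(u+\delta)F(u)$, with
\begin{equation}\label{F}
F(u)=\frac1\alpha+\int_0^\infty\frac{v^2dx}{x+\delta}\left[\frac1{x-u}-\frac1{x+\delta}\right].
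\end{equation}
The function $F$ has positive imaginary part in the upper half-plane, and it increases along the negative axis from $F(-\infty)=1/\alpha_0$. For $\alpha>\alpha_c$ it therefore has just one zero, at a point $\lambda<-\delta$. This is the ghost. For $\Lambda=\infty$ we put $f=1$ in $F$ and $K_j$. There is then a ghost for every $\alpha$, and
\begin{equation}\label{log}
F(u)=-\ln(-u)+O(1)
\end{equation}
as $u\to\infty$ in any closed sector that excludes the positive axis.

It is convenient to work with
\begin{equation}
B(z)=\sum_jB_j(z)\;,\qquad B_j(z)=h(z-X)^{-1/2}K_j(z)\,h(z-X)^{-1/2}\;,
\end{equation}
with the square root analytic off $[\lambda,\infty)$. I call a non-real $z$ an {\em energy} of the $n$th sector if $1+B(z)$ is not invertible on the symmetric square-integrable functions of $n$ variables. For finite $\Lambda$ these numbers are just the non-real spectrum of $H_n$, continuous as well as discrete. We will see that $B(z)$ converges in norm as $\Lambda\to\infty$, locally uniformly in $z$. A compact set off the real axis that has no energies at $\Lambda=\infty$ is thus free of spectrum of $H_n$ for all large $\Lambda$.

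The results are these. {\em There are positive numerical constants $c_*$ and $C_*$, independent of $n$, $\alpha$, $\mu$, and $\delta$, for which the following statements hold.}
\begin{itemize}
\item[(A)] {\em If $\Lambda=\infty$ and $\alpha\leq c_*\sqrt{\delta/(\mu+\delta)}$, there are no non-real energies for any $n$.}
\item[(B)] {\em If $\Lambda=\infty$, then for every $\alpha$ and every $n$ all energies satisfy $|\Im z|\leq C_*(\mu+\delta)$.}
\item[(C)] {\em For any finite $\Lambda$ and any $f$, $\mu$, and $\delta$, the operator $H_1$ has a pair of non-real eigenvalues whenever $\alpha>\alpha_c$ is close enough to $\alpha_c$.}
\item[(D)] {\em If $\delta\leq c_*\mu$ and $\alpha\geq C_*\sqrt{\delta/\mu}$, the sector $n=1$ has a pair of non-real energies at $\Lambda=\infty$. They are limits of eigenvalues of $H_1$.}
\end{itemize}
By complex conjugation it is enough to consider $\Im z>0$.

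I begin with (A) and (B), in units with $\mu+\delta=1$, so that $\rho(x)\leq\sqrt{x(x+2)}$. The operator $B$ commutes with permutations, so it is enough to invert $1+B$ on all square-integrable functions, symmetric or not. The letter $C$ will denote numerical constants.

Uniformity in $n$ comes from one inequality.\footnote{Weighted Schwarz inequalities are used for a similar purpose by J. Lampart and J. Schmidt, Commun. Math. Phys. 367, 629 (2019).} Suppose that each $M_j$ acts on the $j$th variable with a kernel bounded in modulus by $p(x)q(x')/(Y+x+x'+s)$, where $s\geq0$. Then
\begin{equation}\label{schur}
\Big|\Big\langle\phi,\sum_jM_j\psi\Big\rangle\Big|\leq\|I_q(X)^{1/2}\phi\|\;\|I_p(X)^{1/2}\psi\|\;,
\end{equation}
where
$$
I_p(X)=X\sqrt{X+2}\int_0^\infty\frac{p(y)^2\,dy}{y\sqrt{y+2}\,(X+y+s)}\;.
$$
To prove it, let $X=Y+x$ and $X'=Y+x'$, and put $t^2=x\sqrt{X+2}\big/\big(x'\sqrt{X'+2}\big)$. Write the numerator of the integrand as the product of $|\phi|\,q(x')\,t$ and $|\psi|\,p(x)/t$, and apply the Schwarz inequality to the sum and integrals together. In the first factor use $X'\geq x'$ and $\sum_jx_j=X$, and treat the second in the same way. This gives (\ref{schur}). With $\tau(x)=\min(1,1/x)$, the two cases we need are
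\begin{equation}\label{I}
I_{\sqrt\rho}(X)\leq\pi X\sqrt{\frac{X+2}{X+s}}\;,\qquad I_{\tau\sqrt\rho}(X)\leq3\sqrt{X+2}\;.
\end{equation}

The convergence of $B$ follows. For $z$ in a compact subset of the upper half-plane, (\ref{schur}) with $s=1$ shows that $(X+1)^{-1/2}K_j(X+1)^{-1/2}$ is bounded uniformly in $\Lambda$. With $t=-(u+\delta)$, Eq.~(\ref{F}) reads
$$
F(u)=\frac1\alpha-\int_0^\infty\frac{v^2dx}{(x+\delta)^2}\,\frac{t}{x+\delta+t}\;.
$$
For $\Re t\geq0$ the real part of the last factor is non-negative, and it is at least $1/2$ when $x+\delta\leq|t|$. So $|F(z-X)|$ exceeds any given number once $X$ and $\Lambda$ are large. The part of $B_j$ in which $X$ or $X'$ is large is therefore uniformly small in norm. In the remaining part the variables are bounded and the kernel converges uniformly.

Now take $\Lambda=\infty$, and rotate the $\theta$ energies into the complex plane, following Aguilar, Balslev, and Combes.\footnote{J. Aguilar and J. M. Combes, Commun. Math. Phys. 22, 269 (1971); E. Balslev and J. M. Combes, Commun. Math. Phys. 22, 280 (1971).} Define $B(z,\eta)$ by replacing $h(z-X)$ with $h(z-e^\eta X)$, and the kernel of $K_j$ with
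\begin{equation}\label{ker}
e^\eta\,\frac{[x(x+2\mu e^{-\eta})]^{1/4}\,[x'(x'+2\mu e^{-\eta})]^{1/4}}{Y+x+x'-e^{-\eta}z}\;.
\end{equation}
A real shift of $\eta$ is a unitary change of scale. The half-line $z-e^\eta X$, $X\geq0$, avoids $[\lambda,\infty)$ when $-\pi<\Im\eta\leq0$, and also when $\Im\eta$ is small and positive. By (\ref{log}), in this strip
\begin{equation}\label{low}
|e^\eta X-z|\geq b\,(X+1)\;,\qquad |h(z-e^\eta X)|\geq b\,(X+1)\ln(X+2)\;,
\end{equation}
with $b>0$ locally uniform in $z$ and $\eta$. By (\ref{schur}), each $B_j(z,\eta)$ is then bounded and analytic in $z$ and $\eta$. It is also the norm limit of its truncations to bounded values of the variables.

One good angle is enough, in the following sense. {\em Let $y_0\geq0$. Suppose that for each $n$ and each $z$ with $\Im z>y_0$, the operator $1+B(z,-i\beta)$ is invertible for some $\beta$ in $(0,\pi)$. Then $1+B(z,\eta)$ is invertible for all $n$, all $\Im z>y_0$, and all $-\pi<\Im\eta\leq0$.}

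The proof is by induction on $n$, starting from $B=0$ for $n=0$.\footnote{This is an algebraic form of the connected-kernel argument of S. Weinberg, Phys. Rev. 133, B232 (1964), and C. van Winter, in the spirit of the graded $C^*$-algebras of A. Boutet de Monvel and V. Georgescu.} At a fixed value $y$ of the $j$th variable, $1+B-B_j$ acts as the $(n-1)$-particle operator $1+B(z-e^\eta y,\eta)$. This is invertible by induction, since $\Im(z-e^\eta y)\geq\Im z$. It is norm continuous in $y$, and tends to $1$ as $y\to\infty$ by (\ref{schur}) and (\ref{low}). Hence $S_j=(1+B-B_j)^{-1}$ exists and is bounded.

Let ${\cal T}$ be the norm-closed span of the tensor products $A_1\otimes\cdots\otimes A_n$ of bounded operators. Let ${\cal T}_j$ be the closed ideal spanned by those in which $A_j$ has finite rank. The truncated kernel of $B_j$ is a continuous function on a cube, and approximating it uniformly by polynomials shows that $B_j\in{\cal T}_j$. As ${\cal T}$ is a unital $C^*$-algebra, it contains $S_j$, so $J_j=-B_jS_j$ lies in ${\cal T}_j$. From $(1+B)S_j=1-J_j$ we get
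\begin{equation}
(1+B)(S_1+S_2J_1+\cdots+S_nJ_{n-1}\cdots J_1)=1-J_n\cdots J_1\;.
\end{equation}
The product $J_n\cdots J_1$ is compact, being a limit of sums of tensor products with all factors of finite rank. The same construction works from the left, so $1+B$ is a Fredholm operator. It remains so for small positive $\Im\eta$. By the analytic Fredholm theorem, an analytic family of Fredholm operators on a connected open set, invertible at one point, is invertible off a discrete set. Here the exceptional set of $\eta$ is invariant under real shifts, so it is empty. This completes the induction.

It remains to find the angle. If the masses could be neglected we would make $e^{i\beta}z$ negative. After multiplication by $e^{i\beta}$, the kernel (\ref{ker}) would then be real and symmetric, while the logarithm (\ref{log}) would give $h$ an imaginary part of fixed sign. The work lies in showing that the masses do not spoil this.

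Put $\zeta=z+\delta$ and $W=X+|\zeta|$. For $\eta=-i\beta$ define
\begin{equation}
d=\frac{e^{i\beta}h(z-e^{-i\beta}X)}{W}\;,\qquad T=e^{i\beta}\,W^{-1/2}\sum_jK_j\,W^{-1/2}\;.
\end{equation}
Both $T$ and $d^{-1}$ are bounded, and $B=d^{-1/2}Td^{-1/2}$. So $1+B$ is invertible if $d+T$ is. For this it suffices that $\Im(d+T)\leq-r<0$, and the inverse then has norm at most $1/r$. Since the kernel of $T$ is symmetric, the kernel of $\Im T=(T-T^\dagger)/2i$ is its imaginary part. This is bounded by its modulus times the absolute value of its phase.

Two elementary estimates will be needed. The law of sines gives, for $U>0$ and $m\geq0$,
\begin{equation}\label{arg}
0\leq\arg(U+me^{i\beta})\leq\beta\,\min(1,2m/U)\;.
\end{equation}
Also, $\rho/(x+\delta)\geq1/2$ for $x\geq\delta$. Keeping only that range in (\ref{F}), we find
\begin{equation}\label{imF}
\Im F(-\delta-te^{-i\beta})\geq\tfrac12\arg(2\delta+te^{i\beta})\geq\beta/4\qquad(t\geq2)\;.
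\end{equation}

Suppose first that $s=|\zeta|\geq2$, and choose $\beta=\pi-\arg\zeta$. Then $d=-F(-\delta-We^{-i\beta})$, so $\Im d\leq-\beta/4$. The denominator in (\ref{ker}) is $Y+x+x'+s+\delta e^{i\beta}$, with modulus at least $(Y+x+x'+s)/2$. By (\ref{arg}), the phase of the fraction in (\ref{ker}) is at most $\beta[\tau(x)+\tau(x')+2/s]$ in absolute value. Eq.~(\ref{I}) gives $I_{\sqrt\rho}\leq\pi W$ and $I_{\tau\sqrt\rho}\leq3s^{-1/2}W$, and hence
\begin{equation}
\|\Im T\|\leq4\beta\left(\sqrt{3\pi}\,s^{-1/4}+\pi s^{-1}\right).
\end{equation}
This is less than $\beta/8$ when $s$ is at least some numerical constant $R\geq2$. Thus $d+T$ is invertible for $|\zeta|\geq R$, whatever the values of $\alpha$ and $n$. Taking $y_0=R$ above proves (B).

For (A) we must also treat $|\zeta|<R$, and we may assume $\alpha\leq\sqrt\delta$. Turn the contour in (\ref{F}) to $x=-it$. For all $u$ in the upper half-plane this gives
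\begin{equation}\label{upF}
\Big|F(u)-\frac1\alpha\Big|\leq2\sqrt2\int_0^\infty\frac{(|u|+\delta)(t+\sqrt{2t})\,dt}{(t+\delta)^2(t+|u|)}\leq C\Big[\delta^{-1/2}+\ln(2+|u|)\Big].
\end{equation}
Choose $\beta=\pi/2$, so that
$$
d=-\frac{X-i\zeta}{W}\,F(z+iX)\;,\qquad |X-i\zeta|\geq W/\sqrt2\;.
$$
The denominator in (\ref{ker}) now has modulus at least $(Y+x+x'+|z|)/\sqrt2$, so we can use (\ref{I}) with $s=|z|$. For $X\geq1$ this gives $I_{\sqrt\rho}\leq CW$. For $X<1$ it gives $I_{\sqrt\rho}\leq C\delta^{-1/2}W$, because at least one of $|z|$ and $|\zeta|$ is as large as $\delta/2$. Let $P$ project on $X\geq L/\alpha$, where $L\geq4R$ is a numerical constant, and let $Q=1-P$. Then
\begin{equation}\label{blocks}
\|QTQ\|\leq C\delta^{-1/2}\;,\qquad\|QTP\|,\ \|PTQ\|\leq C\delta^{-1/4}\;.
\end{equation}

On the range of $P$ the previous argument applies again. The argument of $\zeta+iX$ is within $\pi/6$ of $\pi/2$, so (\ref{imF}) gives $\Im F\geq1/4$. With (\ref{upF}) we have, for large enough $L$,
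$$
-\Im d\geq\frac15-\frac{R\,|F|}X\geq\frac15-C\,\frac{\alpha^{-1}+\ln X}{X}\geq\frac1{10}\;.
$$
The phase of the kernel is at most $C[\tau(x)+\tau(x')+1/L]$ in absolute value. So $\|\Im PTP\|\leq CL^{-1/4}$, which is at most $1/20$ for large $L$. With $L$ fixed in this way, $P(d+T)P$ has an inverse of norm at most $20$.

On the range of $Q$ we use instead the weakness of the coupling. If $\alpha\leq c_*\sqrt\delta$ with $c_*$ small, then (\ref{upF}) gives $|F|\geq1/2\alpha$ there, so that $|d|\geq1/3\alpha$. Eliminating the $P$ component leaves the operator
\begin{equation}
Qd+QTQ-QTP\,[P(d+T)P]^{-1}PTQ\;.
\end{equation}
By (\ref{blocks}) its last two terms together have norm at most $C\delta^{-1/2}$, which is less than $1/3\alpha$ for small $c_*$. So this operator is invertible, and with it $d+T$. Taking $y_0=0$ proves (A).

I turn now to the complex energies, with $n=1$ and $\alpha>\alpha_c$. The function $-1/F$ maps the upper half-plane into itself, and so has a representation $-\alpha_0+\int d\sigma(x)/(x-u)$, with $\sigma\geq0$ supported on $\{\lambda\}\cup[0,\infty)$. (For $\Lambda=\infty$ read $\alpha_0=0$.) Subtracting the value at $u=-\delta$ and dividing by $u+\delta$, we obtain the K\"all\'en--Lehmann representation of the $V$ propagator,
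\begin{equation}\label{KL}
D(u)\equiv\frac1{h(u)}=\int\frac{d\nu(x)}{u-x}\;.
\end{equation}
The finite measure $\nu$ consists of a negative weight $-\gamma$ at $\lambda$, a weight $\alpha$ at $-\delta$, and a positive measure $\nu_c$ on $[0,\infty)$. Its total mass is $\alpha_0\leq0$.

Eigenvalues are supplied by the zeros of\footnote{This is a form of the known solution of the $V$--$\theta$ sector, ref.~\ref{vth}. It amounts to treating the $V$ as a boson with a hard core; compare T. Shi, Y.-H. Wu, A. Gonz\'alez-Tudela, and J. I. Cirac, Phys. Rev. X 6, 021027 (2016).}
\begin{equation}\label{Pi}
\Pi(z)=\iint\frac{d\nu(x)\,d\nu(y)}{z-x-y}\;.
\end{equation}
To check this for finite $\Lambda$, put
$$
\chi(x)=\int d\nu(u)\,\frac{D(z-u)}{z-u-x}=\int d\nu(u)\,\frac{D(z-u)-D(z-x)}{u-x}\;.
$$
The two forms agree by (\ref{KL}). From (\ref{h0}),
$$
\int_0^\infty\frac{v(y)^2dy}{(x+y-z)(z-u-y)}=\frac1{\alpha_0}-\frac{h(z-x)-h(z-u)}{u-x}\;.
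$$
Multiplying by $D(z-u)\,d\nu(u)$ and integrating, we get $\Phi(z)\,v\chi=v\,\Pi(z)/\alpha_0$. The function $\chi$ is bounded on the real axis. It is not identically zero, since its continuation to $\Im x<\Im z$ has a pole at $x=z-\lambda$. So every non-real zero of $\Pi$ is an eigenvalue of $H_1$.

We will also need to take limits of $\Pi$. Split $D$ into its pole terms $D_p$ and the remainder $D_c$. With a thin contour around the two poles,
\begin{equation}\label{split}
\Pi(z)=\oint\frac{du}{2\pi i}\,D_p(u)\big[D_p(z-u)+2D_c(z-u)\big]+\iint\frac{d\nu_c(x)\,d\nu_c(y)}{z-x-y}\;.
\end{equation}
Suppose that $h$ converges locally uniformly off $[0,\infty)$ to a non-zero limit, while its two zeros converge to negative numbers, possibly equal. Then $D_p$ and $D_c$ converge, by Cauchy's formula. The mass of $\nu_c$ is at most minus the sum of the residues, so it stays bounded, and $\nu_c$ converges against continuous functions vanishing at infinity. Hence $\Pi$ converges locally uniformly in the upper half-plane.

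This applies in particular as $\Lambda\to\infty$. By Hurwitz's theorem, an isolated zero of $\Pi$ at $\Lambda=\infty$ is a limit of eigenvalues of $H_1$. By the norm convergence of $B$, it is an energy at $\Lambda=\infty$.

To prove (C), let $\epsilon=-1/\alpha_0\to0^+$ at fixed cut-off. Physically, there is then a state of positive norm near $z=-2\delta$, lying inside the ghost--$\theta$ continuum of negative norm. With $A=\int v^2dx/(x+\delta)$, we have
$$
F(u)=-\epsilon+\int_0^\infty\frac{v^2dx}{(x+\delta)(x-u)}=-\epsilon-\frac Au+O(u^{-2})
$$
for large $u$, uniformly in the closed upper half-plane. Thus $\lambda\sim-A/\epsilon$ and $\gamma=-1/h'(\lambda)\sim1/\epsilon$. The positive part $\nu_+$ of $\nu$ has mass $\gamma-1/\epsilon=o(\gamma)$. Separating the ghost in (\ref{Pi}) gives
\begin{equation}\label{gh}
\Pi(z)=-\frac{\gamma^2}{z-2\lambda}-2\gamma D(z-\lambda)+\iint\frac{d\nu_+(x)\,d\nu_+(y)}{z-x-y}\;.
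\end{equation}

Consider the upper half of the disk $|z+2\delta|\leq\delta/2$. There $h(z-\lambda)\to-2A$, so the first two terms add up to $\gamma/2A+o(\gamma)$. On the semicircle we have $|z-x-y|\geq(x+2\delta)/4$ in the last term, while
$$
\int\frac{d\nu_+(x)}{x+2\delta}\leq-D(-2\delta)=O(1)\;.
$$
The last term is therefore $o(\gamma)$, and $\Re\Pi>0$ on the semicircle for small $\epsilon$. On the diameter the last term is real, and is regular apart from the pole $\alpha^2/(z+2\delta)$. The imaginary part there comes only from $D$, and is
$$
\Im\Pi=\frac{2\pi\gamma\,v(z-\lambda)^2}{|h(z-\lambda)|^2}>0\;.
$$

Now follow $\arg\Pi$ around the half-disk. At the left end of the diameter it lies in $(0,\pi/2)$. It tends to $\pi$ as we approach the pole, and gains $\pi$ as we pass above it. It then stays in $(2\pi,3\pi)$, and is in $(2\pi,5\pi/2)$ at the right end. Along the semicircle $\Pi$ remains in the right half-plane. The total gain is $2\pi$, so there is exactly one zero inside. This proves (C).

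To prove (D), change to units with $\delta=1$. It is enough to show that $\Pi$ eventually has a non-real zero along every sequence of models with $\Lambda=\infty$, $\mu\to\infty$, and $\alpha\sqrt\mu\to\infty$. Dominated convergence in (\ref{F}) gives
\begin{equation}
\frac{h(u)}{\pi\sqrt{\mu/2}}\longrightarrow\left(1-\sqrt{-u}\right)^2,
\end{equation}
a non-relativistic version of Heisenberg's dipole ghost.\footnote{W. Heisenberg, Nucl. Phys. 4, 532 (1957).} The constant factor does not affect the zeros of $\Pi$. By the convergence just proved, we need only find a zero for this limiting function. For it,
$$
D_p(u)=\frac4{(u+1)^2}-\frac2{u+1}\;,\qquad \frac{d\nu_c}{dx}=\varrho(x)\equiv\frac{2\sqrt x}{\pi(1+x)^2}\;.
$$

Everything in (\ref{split}) can now be evaluated. Define
$$
w_0(E)=\frac{4E^2}{\pi\sqrt{E+1}\,(E+2)^3}\;.
$$
The term with $D_c$ has the spectral density $-8\varrho'(E+1)-4\varrho(E+1)=-2w_0(E)$, for $E>-1$. The last term has, for $E>0$, the density
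$$
\int_0^E\varrho(x)\varrho(E-x)\,dx=\frac{E^2}{\pi^2}\int_0^\pi\frac{\sin^2t\,dt}{(1+E+\frac14E^2\sin^2t)^2}=w_0(E)\;.
$$
So with $\xi=z+2$,
\begin{equation}
\Pi(z)=\frac{32}{\xi^3}-\frac{16}{\xi^2}+\frac4\xi+\int_{-1}^\infty\frac{w(E)\,dE}{E-z}\;,
\end{equation}
where $w=2w_0$ for $E<0$ and $w=w_0$ for $E>0$. The substitution $E+1=\tan^2t$ gives $\int w\,dE=3$ and $\int w\,dE/E=-3/2-2/\pi$. It follows that $\Pi(0)=1/2-2/\pi<0$, and that
\begin{equation}
G(z)\equiv\xi^3\Pi(z)=32-16\xi+\xi^2\left[1+\int_{-1}^\infty\frac{(E+2)\,w(E)\,dE}{E-z}\right].
\end{equation}

For real $z<-1$ we have $G>0$. Near $z=-1$, $G$ is asymptotic to a positive multiple of $(-1-z)^{-1/2}$. On the upper side of the cut $\Im G=\pi\xi^3w\geq0$, and this vanishes only at $z=0$, where $G<0$. Finally, $G\sim\xi^2$ at infinity. So along the real axis $G$ never vanishes, and its argument stays in $[0,\pi]$, beginning and ending at zero. Along a large semicircle the argument gains $2\pi$. There is therefore exactly one zero in the upper half-plane, and (D) is proved.

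Taken together, (A) and (D) show that for a weakly bound $V$ the first complex energies, in any of the sectors with one heavy particle, appear at a coupling $g^2/4\pi^2$ of order $\sqrt{\delta/\mu}$. In particular, the dependence on $\delta/\mu$ in (A) cannot be improved when this ratio is small. In the ranges (C) and (D) there is an eigenvector that grows exponentially in time in every norm, so no choice of positive inner product can make the evolution unitary. The ${\sf PT}$ construction in the lowest sector is unaffected, but it cannot be extended to the $V$--$\theta$ sector for all couplings.

Some questions are left open. I have not optimized the constants, nor decided whether strong coupling gives complex energies at $\Lambda=\infty$ when $\delta$ is comparable to $\mu$. Also, real energies are necessary for a positive conserved inner product, but are not known to be sufficient here. Result (A) neither constructs such a product nor removes the transitions to the ghost found by K\"all\'en and Pauli. It does show that at weak coupling and infinite cut-off, complex energies like those found by Weinberg require a second heavy particle, however many $\theta$'s are present.

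\end{document}
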